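\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\Large\bf BRST QUANTIZATION OF $q$-DEFORMED\\
RELATIVISTIC PARTICLES FOR ALL $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt
\maketitle
\begin{abstract}
The $q$-deformed free relativistic particle, whose BRST quantization has been
available only for $q=\pm1$, is quantized for every $q$ on the unit circle.
This is the largest range allowed by hermiticity. The gauge and
reparametrization BRST charges coincide, are conserved off the mass-shell and
obey the BRST algebra. For $q\neq1$, associativity forces Planck's constant to
appear multiplied by an operator $\Lambda$ that does not commute with the mass
$m$. The BRST cohomology is computed for the scalar and the spinning particle
and carries a positive Lorentz invariant inner product. The values $q=\pm1$
turn out to be exactly those for which the scalar particle can have a state of
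bounded mass. For any $q$, the product of the relative uncertainties of
$\Lambda$ and $m$ is at least $|1-q|/2$, and this constant is optimal.
\end{abstract}
\newpage

\noindent
Quantum groups [1] suggest a simple way of deforming a mechanical system:
coordinates and momenta are allowed to commute only up to a factor $q$, even
before Planck's constant is introduced [2]. In a relativistic theory such a
deformation has several tests to pass. It should preserve Lorentz invariance,
it should leave the gauge symmetry intact, and it should lead to physical states
of positive norm. The free particle is the simplest system on which all three
requirements can be examined together.

Malik has constructed Lorentz invariant Lagrangians for a $q$-deformed scalar
[3] and spinning [4] particle, and has carried out the BRST quantization of the
former [5]. In that scheme the equivalence of the gauge and reparametrization
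charges, their conservation off the mass-shell and the BRST algebra each require
$q=\pm1$. Quantization at other values of $q$ was left open. Malik, Mishra and
Rajasekaran [6] then developed a consistent differential calculus and classical
dynamics on the same phase space, covariant under $GL_{q,q^{-1}}(2)$, but the
condition $q^2=1$ returned in later studies of its brackets [7]. The
quantization of the spinning model is listed as outstanding in the review [8],
and we know of no later treatment. The purpose of the present paper is to
quantize both massive models for {\it every} $|q|=1$, to determine their
physical states, and to identify what really distinguishes $q=\pm1$. We retain
the deformed phase space of Refs.~[3--5] and, up to a rescaling of the Lagrange
multipliers, their gauge invariant Lagrangians. We use the calculus of Ref.~[6],
and we change the gauge-fixing sector and the Heisenberg relation of Ref.~[5]
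for reasons derived below.

Two of our tools are borrowed. Rembieli\'nski and Smoli\'nski [9] found that a
one-dimensional nonrelativistic particle with a noncommuting mass evolves
unitarily only if an extra generator is put into its Heisenberg relation, and
they related the resulting algebra to the ordinary one by a change of variables.
This is the closest precedent for our operator $\Lambda$ (see also Ref.~[10] for
scaling operators and deforming maps). The removal of exchange factors by a
twisted product is due to Scheunert [11]. What is added here is the treatment of
the constraints and ghosts, the proof that $\Lambda$ is forced by associativity
alone in more than one dimension, the cohomology, and the two sharp statements
about the mass.

Let us first recall the undeformed particle in $D\geq2$ dimensions, with
$\eta_{\mu\nu}={\rm diag}(+,-,\dots,-)$. Its gauge-fixed Lagrangian is [12,13]
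\begin{equation}
L=p_\mu\dot x^\mu-e\,T+b\,\dot e+\tfrac12\,a\,b^2+\dot{\bar c}\,\dot c,
\qquad T=\tfrac12(p^2-m^2),
\label{L0}
\end{equation}
where $e$ is the einbein, $b$ is the Nakanishi-Lautrup field and $c,\bar c$ are
the odd ghosts. All variables are hermitian except $\bar c$, which is
antihermitian. The gauge parameter $a$ is usually set equal to one, but it has a
dimension, and this will matter. If the evolution parameter $\tau$ is
dimensionless, each variable has a dimension $({\rm action})^j({\rm mass})^k$.
We call $w=(j,k)$ its {\it weight}:
\begin{equation}
\begin{array}{c|cccccc}
 & x_\mu & p_\mu,\ m & e,\ c & b,\ \bar c & \Lambda & a\\ \hline
w & (1,-1) & (0,1) & (1,-2) & (0,2) & (1,0) & (1,-4)
\end{array}
\label{wt}
\end{equation}
Here $\Lambda$ is a $\tau$-independent unit of action, and $a$ is
$\Lambda m^{-4}$ times a real number $\xi$. Every term of (\ref{L0}) has weight
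$(1,0)$.

To deform this system, put $q=e^{i\theta}$ with $-\pi<\theta\leq\pi$, and
$q^r=e^{ir\theta}$. In Refs.~[3,5] the $x_\mu$ commute among themselves, so do
the $p_\mu$ and $m$, and
\begin{equation}
x_\mu p_\nu=q\,p_\nu x_\mu,\quad x_\mu m=q\,m x_\mu,\quad
e x_\mu=q\,x_\mu e,\quad e p_\mu=q\,p_\mu e,\quad e m=q\,m e.
\label{basic}
\end{equation}
All of these relations are instances of the single rule
\begin{equation}
y\,y'=\pm\,q^{\,w\wedge w'}\,y'\,y,\qquad (j,k)\wedge(j',k')=jk'-kj',
\label{rule}
\end{equation}
where $w,w'$ are the weights of $y,y'$ and the minus sign occurs when both are
odd. We impose (\ref{rule}) on all the variables in (\ref{wt}). Derivatives and
variations have the weight of the variable itself and obey the ordinary Leibniz
rule, as in Ref.~[6]. In particular,
\begin{equation}
e\,b=q^2\,b\,e,\quad x_\mu b=q^2\,b\,x_\mu,\quad p_\mu b=b\,p_\mu,\quad
c\,\bar c=-q^2\,\bar c\,c,\quad c\,\dot c=-\dot c\,c,
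\label{new}
\end{equation}
all of which differ from the relations of Ref.~[5].\footnote{There is no
choice here if $d/d\tau$ and the BRST variation are to leave the powers of $q$
in the exchange relations unchanged. The equation $\dot b=-T$ makes $b$ behave
like $T$ off the mass-shell, and the variations $\bar c\to b$, $e\to\dot c$ then
fix the ghosts. In Ref.~[5] the field $b$ behaves like $e$, which is the reason
why $T=0$ has to be imposed there.}

An explicit realization shows that (\ref{rule}) is consistent without any
equation of motion. Let ${\cal T}_q$ be the algebra generated by two invertible
hermitian elements with $\Lambda m=q\,m\Lambda$, and define
$U_{(j,k)}=q^{-jk/2}\Lambda^jm^k$. From
$m^k\Lambda^{j'}=q^{-kj'}\Lambda^{j'}m^k$ we get
\begin{equation}
U_wU_{w'}=q^{\,w\wedge w'/2}\,U_{w+w'},\qquad U_w^\dagger=U_w .
\label{U}
\end{equation}
Let capital letters $Y=X_\mu,P_\mu,E,B,C,\bar C$ denote the variables of the
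undeformed particle with unit mass and $a=\xi$, and set
\begin{equation}
y=Y\otimes U_{w},\qquad w=\mbox{weight of }y .
\label{real}
\end{equation}
By (\ref{U}), these elements obey (\ref{rule}) and have the right hermiticity.
The powers of $q$ are conveniently absorbed in the associative product [11]
\begin{equation}
y\circ y'=q^{-w\wedge w'/2}\,y\,y',\qquad
(Y\otimes U_w)\circ(Y'\otimes U_{w'})=YY'\otimes U_{w+w'} .
\label{circ}
\end{equation}
Thus one computes with $\circ$ exactly as in the undeformed theory.

The deformed Lagrangian is (\ref{L0}) written with this product, with
$a=\xi\,\Lambda\circ m^{-4}$:
\begin{equation}
L_q=q^{1/2}p_\mu\dot x^\mu-q^{-1}e\,T+q\,b\,\dot e
+\tfrac12\,\xi\,\Lambda m^{-4}b^2+q\,\dot{\bar c}\,\dot c .
\label{Lq}
\end{equation}
It is hermitian. For $q^2\neq-1$, the real rescaling $e\to e/\cos\theta$ turns
its first two terms into $q^{1/2}p_\mu\dot x^\mu-e(p^2-m^2)/(1+q^2)$, the
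Lagrangian of Refs.~[3,5]. The form (\ref{Lq}) is regular at $q=\pm i$ as well.
Since $L_q$ is the undeformed Lagrangian tensored with $\Lambda$, its equations
of motion are
\begin{equation}
\dot x_\mu=e\circ p_\mu,\quad \dot p_\mu=0,\quad \dot b=-T,\quad
\dot e=-a\circ b,\quad \ddot c=\ddot{\bar c}=0 .
\label{eom}
\end{equation}
The momenta are constant, the ghosts are linear in $\tau$, and
\begin{align}
b(\tau)&=b(0)-T\tau,\qquad
e(\tau)=e(0)-a\circ\bigl(b(0)\,\tau-\tfrac12T\tau^2\bigr),\nonumber\\
x_\mu(\tau)&=x_\mu(0)+\Bigl[e(0)\,\tau
-a\circ\bigl(\tfrac12b(0)\,\tau^2-\tfrac16T\tau^3\bigr)\Bigr]\circ p_\mu .
\label{sol}
\end{align}
Each term on the right has the weight of the left-hand side. The relations
(\ref{rule}), and with them the quantum world-line relation
$x_\mu p^\mu=q\,p_\mu x^\mu$, therefore hold for all $\tau$ whether or not $T$
vanishes.

The BRST transformation associated with the gauge symmetry is the nilpotent odd
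derivation
\begin{equation}
\delta_Bx_\mu=c\circ p_\mu,\quad \delta_Be=\dot c,\quad \delta_B\bar c=b,\quad
\delta_Bp_\mu=\delta_Bc=\delta_Bb=0 .
\end{equation}
The one associated with reparametrizations involves an odd ghost $\lambda$ of
weight zero:
\begin{equation}
\delta_rx_\mu=\lambda\dot x_\mu,\quad \delta_rp_\mu=\lambda\dot p_\mu,\quad
\delta_re=\frac{d}{d\tau}(\lambda e),\quad \delta_r\lambda=\lambda\dot\lambda,
\quad \delta_r\bar c=b,\quad \delta_rb=0 .
\end{equation}
Its Lagrangian is (\ref{Lq}) with $c=\lambda e$, and $\delta_r(\lambda e)=0$.
Computing with $\circ$, one finds $\delta_BL_q=\dot g_B$ and
$\delta_rL_q=\dot g_r$, where
\begin{equation}
g_B=\tfrac12\,c\circ(p^2+m^2)+b\circ\dot c,\qquad
g_r=\lambda\,(p_\mu\circ\dot x^\mu-e\circ T)+b\circ\dot c .
\end{equation}
In either case the Noether charge is
$\delta x^\mu\circ p_\mu+\delta e\circ b+\delta\bar c\circ\dot c-g$, and
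substitution gives
\begin{equation}
Q_B=Q_r=c\circ T+b\circ\dot c=q^{-1}c\,T+q\,b\,\dot c\;\equiv\;Q .
\label{Q}
\end{equation}
By (\ref{eom}), $\dot Q=q^{-1}\dot c\,T-q\,T\dot c$, and this vanishes because
$\dot c\,T=q^2\,T\dot c$. Hence {\it the two BRST charges are equal, and are
conserved on the unconstrained manifold, for every $|q|=1$.} The ghost charge
$Q_c=c\circ\dot{\bar c}+\bar c\circ\dot c$ is conserved too, since
$\dot c\circ\dot{\bar c}=-\dot{\bar c}\circ\dot c$.

Before quantizing, we must find out which Heisenberg relations are possible.
For the moment let $q$ be any non-zero complex number. In an arbitrary
associative algebra put $R_{\mu\nu}=x_\mu p_\nu-q\,p_\nu x_\mu$ and
$G_{\nu\sigma}=[p_\nu,p_\sigma]$. Then
$x_\mu p_\nu p_\sigma-q^2p_\nu p_\sigma x_\mu
=R_{\mu\nu}p_\sigma+q\,p_\nu R_{\mu\sigma}$, and antisymmetrization gives the
identity
\begin{equation}
x_\mu G_{\nu\sigma}-q^2G_{\nu\sigma}x_\mu
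=(R_{\mu\nu}p_\sigma-q\,p_\sigma R_{\mu\nu})
-(R_{\mu\sigma}p_\nu-q\,p_\nu R_{\mu\sigma}).
\label{jac}
\end{equation}
Consider any associative deformation, in powers of a central parameter $\hbar$,
of the product of polynomials in $x,p,m$ defined by (\ref{basic}). Both $R$ and
$G$ are of order $\hbar$. Take (\ref{jac}) at this order with $\sigma\neq\nu$,
and extract the coefficient of the monomial $p_\sigma$. Every monomial on the
left contains $x_\mu$, and every monomial in the last bracket contains $p_\nu$.
What remains is $(1-q)$ times the constant term of $R_{\mu\nu}$, which must
therefore vanish. So {\it for $q\neq1$ no such deformation has a $c$-number
term of order $\hbar$ in its Heisenberg relation}, even if the momenta or the
coordinates are allowed to stop commuting.

We therefore keep the $x_\mu$ commuting, the $p_\mu$ commuting and their
relations with $m$ unchanged, and write the Lorentz covariant relation
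\begin{equation}
q^{-1/2}x_\mu p_\nu-q^{1/2}p_\nu x_\mu=i\hbar\,\eta_{\mu\nu}\,\Lambda ,
\label{heis}
\end{equation}
where nothing is assumed about $\Lambda$ except that it is invertible. Equation
(\ref{jac}) with $\mu=\nu\neq\sigma$ gives the first of the relations
\begin{equation}
\Lambda\,p_\sigma=q\,p_\sigma\Lambda,\qquad
x_\sigma\Lambda=q\,\Lambda\,x_\sigma,\qquad \Lambda\,m=q\,m\,\Lambda .
\label{forced}
\end{equation}
The second follows in the same way on reversing all products and interchanging
$x$ and $p$, which preserves (\ref{heis}). The third follows on moving $m$
through the left-hand side of (\ref{heis}). Thus {\it $\Lambda$ necessarily has
the exchange relations of the unit of action in} (\ref{wt}). If it is a
$c$-number, then $(1-q)p_\sigma=0$, and so $q=1$.\footnote{The relation adopted
in Ref.~[5] is $x_\mu p_\nu-q^2p_\nu x_\mu=i\hbar\,q^{3/2}\eta_{\mu\nu}$. The
same argument, with $q^2$ in place of $q$, shows that for commuting momenta it
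requires $q^2=1$ before any dynamics is considered.}
Furthermore, {\it hermitian $x_\mu$ and $p_\mu$ require $|q|=1$.} Indeed,
$x_0p_1=q\,p_1x_0$ and its adjoint give $(1-|q|^2)\,x_0p_1=0$. If $x_0p_1=0$,
then $R_{00}\,p_1=0$, so that $p_1=0$ and $R_{11}=0$, contradicting
(\ref{heis}). For $|q|=1$, the adjoint of (\ref{heis}) shows that $\Lambda$ is
hermitian.

We now return to $|q|=1$ and show that there is no further obstruction. The
ghost momenta are $v=\dot c$ and $\bar v=\dot{\bar c}$. Let ${\cal A}_q$ be the
algebra generated by $x,p,e,b,c,\bar c,v,\bar v,m^{\pm1},\Lambda^{\pm1}$, with
the relations (\ref{heis}),
\begin{equation}
q^{-1}e\,b-q\,b\,e=i\hbar\Lambda,\qquad
q^{-1}c\,\bar v+q\,\bar v\,c=i\hbar\Lambda,\qquad
q\,\bar c\,v+q^{-1}v\,\bar c=-i\hbar\Lambda,
\label{ccr}
\end{equation}
and (\ref{rule}) for all other pairs of generators. Let ${\cal W}$ be the
operator algebra of the undeformed particle, whose non-zero brackets are
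\begin{equation}
[X_\mu,P_\nu]=i\hbar\,\eta_{\mu\nu},\quad [E,B]=i\hbar,\quad
\{C,\bar V\}=i\hbar,\quad \{\bar C,V\}=-i\hbar .
\label{W}
\end{equation}
Then {\it the substitution} (\ref{real}) {\it is an isomorphism of algebras with
involution,}
\begin{equation}
{\cal A}_q\;\cong\;{\cal W}\otimes{\cal T}_q .
\label{iso}
\end{equation}
To prove this, note that the left-hand sides of (\ref{heis}) and (\ref{ccr}) are
the (anti)commutators formed with $\circ$, and that the weights in each
conjugate pair add up to $(1,0)$. By (\ref{circ}) and (\ref{W}), the elements
(\ref{real}) satisfy all the defining relations, so (\ref{real}) is a
homomorphism. Conversely, these relations are homogeneous, so that weights and
the product $\circ$ are defined in ${\cal A}_q$ itself, and the $U_w$ are
central for $\circ$. The elements $Y=y\circ U_{-w}$ have weight zero, and for a
factor of weight zero $\circ$ is the ordinary product. They therefore commute
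with $m$ and $\Lambda$ and obey (\ref{W}), which gives the inverse homomorphism.
In particular, the ordered monomials form a basis of ${\cal A}_q$, and no
hidden relation arises.

The BRST Hamiltonian is
$H=e\circ T-\frac12a\circ b^2+\bar v\circ v$. Like $Q$ and $Q_c$, it has weight
$(1,0)$. Thus $Q=Q_0\otimes\Lambda$, $H=H_0\otimes\Lambda$ and
$Q_c=N\otimes\Lambda$, with the hermitian elements
\begin{equation}
Q_0=C\,t+BV,\quad H_0=E\,t-\tfrac12\xi B^2+\bar VV,\quad N=C\bar V+\bar CV,
\end{equation}
where $t=\frac12(P^2-1)$. From (\ref{W}) we have $Q_0^2=0$ and
$\{Q_0,\,E\bar V+\frac12\xi B\bar C\}=i\hbar H_0$, whence $[Q_0,H_0]=0$. The
commutator with $N$ multiplies $C,V$ by $i\hbar$ and $\bar C,\bar V$ by
$-i\hbar$. It follows that {\it the BRST algebra holds for every $|q|=1$, with
ordinary commutators and without the use of any constraint:}
\begin{equation}
Q^2=0,\qquad [Q,H]=0,\qquad [Q_c,H]=0,\qquad
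-\frac{i}{\hbar}\,[\Lambda^{-1}Q_c,\,Q]=Q .
\label{alg}
\end{equation}
The Heisenberg equation is $\dot y=\frac{i}{\hbar}[\Lambda^{-1}H,\,y]$. Since
$\Lambda^{-1}H=H_0\otimes1$, it gives $\dot X_\mu=EP_\mu$, $\dot B=-t$,
$\dot E=-\xi B$, $\dot C=V$ and $\dot{\bar C}=\bar V$, while
$P_\mu,V,\bar V,m,\Lambda$ are constant. These are precisely the equations
(\ref{eom}). Being a commutator, the evolution preserves (\ref{heis}) and
(\ref{ccr}).

The quantum group symmetry of the phase space also survives. Let
$x'_\mu=g_1x_\mu+g_2p_\mu$ and $p'_\mu=g_3x_\mu+g_4p_\mu$, where the $g_i$
commute with ${\cal A}_q$ and obey the $GL_{q,q^{-1}}(2)$ relations [6]
\begin{align}
&g_2g_1=q\,g_1g_2,\qquad g_4g_3=q\,g_3g_4,\qquad g_1g_3=q\,g_3g_1,\nonumber\\
&g_2g_4=q\,g_4g_2,\qquad g_2g_3=q^2g_3g_2,\qquad g_1g_4=g_4g_1 .
\end{align}
On expanding, $[x'_\mu,x'_\nu]$ and $[p'_\mu,p'_\nu]$ are $g_1g_2$ and $g_3g_4$
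times $R_{\mu\nu}-R_{\nu\mu}=0$, while
$R'_{\mu\nu}=g_1g_4R_{\mu\nu}-q\,g_3g_2R_{\nu\mu}$. Hence (\ref{heis}) keeps
its form, with $\Lambda'=\det_q\Lambda$ and $\det_q=g_1g_4-q\,g_3g_2$. Because
$\det_qg_2=q^{-2}g_2\det_q$, the determinant can be set equal to one, with
$g_2\neq0$, only if $q^2=1$. The restriction met in Ref.~[7] is thus avoided
once $\Lambda$ is allowed to transform.

We turn to the physical states. By (\ref{iso}), a representation is obtained
from one of ${\cal W}$ together with a positive inner product space ${\cal K}$
on which $m$ and $\Lambda$ act as invertible symmetric operators. For $q=1$ we
may take ${\cal K}=\mathbb{C}$, and for $q=-1$ we may take
${\cal K}=\mathbb{C}^2$ with the Pauli matrices $\Lambda=\sigma_1$,
$m=\sigma_3$. For all other $q$ we use the standard representation of the real
quantum plane [14],
\begin{equation}
(m\,\phi)(s)=e^s\phi(s),\qquad (\Lambda^j\phi)(s)=\phi(s+ij\theta),
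\label{rep}
\end{equation}
on the subspace ${\cal K}\subset L^2(\mathbb{R})$ spanned by the functions
$e^{-\alpha s^2+\beta s}$ with $\alpha>0$, $\beta\in\mathbb{C}$. These operators
map ${\cal K}$ onto itself and obey $\Lambda m=q\,m\Lambda$. They are positive,
since $\Lambda^j$ multiplies the Fourier transform by a real exponential. We let
${\cal W}$ act on wave functions $\Phi=f+Cg+Vh+CVk$, whose four components are
smooth compactly supported functions of $P$ and $B$, by
$X_\mu=i\hbar\,\partial/\partial P^\mu$, $E=i\hbar\,\partial/\partial B$,
$\bar V=i\hbar\,\partial/\partial C$ and $\bar C=-i\hbar\,\partial/\partial V$.
Then
\begin{equation}
Q_0\Phi=C\,tf+V\,Bf+CV\,(th-Bg).
\end{equation}
If $Q_0\Phi=0$, then $f=0$ by continuity. Moreover, $th=Bg$ shows that $h$
vanishes at $B=0$. So $h=Bf'$ and $g=tf'$ for a smooth compactly supported
$f'$, and $Cg+Vh=Q_0f'$ is exact. The last component is exact if and only if
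$k$ vanishes on $\Sigma=\{P^2=1,\ B=0\}$. For the non-trivial direction, choose
a cut-off function $\kappa(B)$ with $\kappa(0)=1$. Then
$k(P,B)-k(P,0)\kappa(B)$ is divisible by $B$, and $k(P,0)$ is divisible by $t$
because $dt\neq0$ on the hyperboloid. As $\Lambda$ is bijective on ${\cal K}$,
we conclude that {\it the cohomology of $Q$ lies in a single ghost number and
equals}
\begin{equation}
{\cal H}_{\rm phys}=C_c^\infty(\Sigma)\otimes{\cal K},\qquad
(k,k')=\int d^DP\;\delta(P^2-1)\,\bigl(k(P),k'(P)\bigr)_{\cal K}.
\label{phys}
\end{equation}
Here we have equipped it with the usual mass-shell inner product, which is
positive definite. The operators $m$, $\Lambda$, $p_\mu=P_\mu\otimes m$ and
$J_{\mu\nu}=X_\mu P_\nu-X_\nu P_\mu$ commute with $\Lambda^{-1}Q$ and act
symmetrically on (\ref{phys}). The $J_{\mu\nu}$ generate the undeformed Lorentz
group, which acts unitarily, and $p^2=m^2$ holds as an operator identity.

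The spinning particle can be treated in the same way. It has additional odd
variables $\psi_A$ ($A=\mu,5$) and $\chi$. Their exchange relations in
Ref.~[4], such as $x_\mu\psi_A=q^{1/2}\psi_Ax_\mu$, $e\psi_A=q\,\psi_Ae$ and
$\chi\psi_A=-q^{1/2}\psi_A\chi$, are the rule (\ref{rule}) with weights
$(\frac12,0)$ for $\psi_A$ and $(\frac12,-1)$ for $\chi$. We adjoin
$\Lambda^{1/2}$ to ${\cal T}_q$, use (\ref{rep}) for every $q\neq1$, and take
\begin{equation}
L^{\rm spin}_q=p_\mu\circ\dot x^\mu
+\tfrac i2(\psi_\mu\dot\psi^\mu-\psi_5\dot\psi_5)-e\circ T+i\chi\circ S,
\qquad S=\psi_\mu\circ p^\mu-\psi_5\circ m .
\end{equation}
This is the Lagrangian of Ref.~[4] up to constant rescalings of $e$ and $\chi$,
and it is the undeformed one [12] tensored with $\Lambda$. The undeformed
(super)gauge transformations and reparametrizations act on the first factor of
(\ref{real}). Their algebra and their on-shell equivalence, obtained in Ref.~[4]
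for $q=\pm1$, therefore hold for all $|q|=1$. To quantize, we impose
$\{\psi_A,\psi_B\}=\hbar\,\eta_{AB}\Lambda$ with $\eta_{55}=-1$. This is solved
by $\psi_A=\sqrt{\hbar/2}\;\Gamma_A\otimes\Lambda^{1/2}$, where the Dirac
matrices obey $\{\Gamma_A,\Gamma_B\}=2\eta_{AB}$, with $\Gamma_0$ hermitian and
the others antihermitian. All of them are symmetric for the Dirac form
$\bar uu'=u^\dagger\Gamma_0u'$. Then
\begin{equation}
S=S_0\otimes U_{(1/2,1)},\qquad
S_0=\sqrt{\hbar/2}\,(\Gamma_\mu P^\mu-\Gamma_5),\qquad S_0^2=\hbar\,t .
\end{equation}
We work in the minimal ghost sector [13], in which the multipliers do not
appear. With an even ghost $\zeta=Z\otimes U_{(1/2,-1)}$ for the constraint $S$,
the charge is
\begin{equation}
Q^{\rm spin}=c\circ T+\zeta\circ S+i\,\zeta^2\circ\bar v
=(C\,t+ZS_0+iZ^2\bar V)\otimes\Lambda .
\label{Qs}
\end{equation}
It is hermitian and commutes with the proper-time Hamiltonian $t\otimes\Lambda$.
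Since $S_0$ anticommutes with $C$ and $\bar V$, its square is
$Z^2(S_0^2-\hbar t)\otimes\Lambda^2=0$.

Let ${\cal S}$ be the space of smooth compactly supported spinor functions of
$P$, and let $f,g$ be polynomials in $Z$ with coefficients in ${\cal S}$. The
first factor of (\ref{Qs}) acts by
\begin{equation}
f+Cg\;\longmapsto\;(ZS_0f-\hbar Z^2g)+C\,(tf-ZS_0g).
\end{equation}
A state is closed if and only if $S_0f=\hbar Zg$. The operator $S_0$ is
injective on ${\cal S}$ because $t$ is. Closed states thus correspond one to one
to polynomials $f$ without constant term, and exact states to
$f\in ZS_0{\cal S}+Z^2{\cal S}[Z]$. The cohomology is therefore
${\cal S}/S_0{\cal S}$. Now map $f_1\in{\cal S}$ to the restriction $u$ of
$S_0f_1$ to the hyperboloid, where $S_0u=0$. If $u=0$, then
$S_0f_1=\hbar tf_2=S_0^2f_2$ for some $f_2\in{\cal S}$, so that $f_1=S_0f_2$.
Every compactly supported smooth solution of $S_0u=0$ on the hyperboloid is
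reached, because $\{S_0,\Gamma_0\}=\sqrt{2\hbar}\,P_0$ does not vanish there.
Hence {\it the cohomology of $Q^{\rm spin}$ is the space of these solutions of
the Dirac equation, tensored with ${\cal K}$.} It carries the positive inner
product
\begin{equation}
(u,u')=\int d^DP\;\delta(P^2-1)\,\frac{u^\dagger u'}{|P_0|},
\end{equation}
multiplied by that of ${\cal K}$. This product is invariant under the connected
Lorentz group, since
$u^\dagger u'=\bar f_1S_0\Gamma_0S_0f_1'=\sqrt{2\hbar}\,P_0\,\bar f_1S_0f_1'$
on the hyperboloid.

The values $q=\pm1$ have played no role in the BRST construction, but they do
have a physical meaning. Consider any positive inner product space that $m$ and
$\Lambda$ map into itself as invertible symmetric operators with
$\Lambda m=q\,m\Lambda$. We do not assume the representation (\ref{rep}), or
self-adjointness. We say that a state $\phi$ has {\it bounded mass} if
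$\|m^n\phi\|\leq{\rm const}\cdot M^n$ for some $M$ and all $n\geq0$. This covers
eigenstates of $m$, and wave packets with masses in a finite interval. Then
{\it for $q\neq\pm1$ no non-zero state has bounded mass.}\footnote{If both
operators are bounded, this reduces to a theorem of Brooke, Busch and Pearson
[15]. Here neither is assumed bounded, and the hypothesis concerns one state.}
Indeed, if $\phi$ has bounded mass then so does $\Lambda\phi$, because
\begin{equation}
\|m^n\Lambda\phi\|^2=|(\Lambda^2\phi,\,m^{2n}\phi)|
\leq{\rm const}\cdot\|\Lambda^2\phi\|\,M^{2n}.
\end{equation}
The power series $e^{izm}\phi$ and $e^{izm}\Lambda\phi$ thus converge, in the
completed space, to entire functions of exponential type. Multiplying out the
series and using the symmetry of $m$ shows that their norms are constant for
real $z$. For any state $\phi'$, the relation $\Lambda m^n=q^nm^n\Lambda$ gives
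\begin{equation}
I(z)\equiv(\Lambda\phi',\,e^{izm}\phi)=(\phi',\,e^{iqzm}\Lambda\phi).
\end{equation}
So $I$ is bounded on the two lines $\mathbb{R}$ and $q^{-1}\mathbb{R}$. For
$q\neq\pm1$ they cut the plane into four sectors of opening less than $\pi$. By
the Phragm\'en-Lindel\"of principle $I$ is bounded in each sector, and it is
therefore constant. Hence $I'(0)=i(\phi',\Lambda m\phi)=0$ for all $\phi'$, and
$\phi=0$. On the other hand, for $q=\pm1$ the finite-dimensional spaces
${\cal K}$ given above have $m^2=1$ on all of (\ref{phys}). {\it The scalar
particle thus admits a quantization with a state of bounded mass if and only if
$q=\pm1$.} In the representation (\ref{rep}), $p^2=e^{2s}$ has purely continuous
spectrum filling the positive half-line.

This statement has a quantitative companion, valid in the same generality. For
a normalized state, write $\langle m\rangle=(\phi,m\phi)$ and
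$\Delta m=\|(m-\langle m\rangle)\phi\|$, and similarly for $\Lambda$. The number
$\rho=(\Lambda\phi,m\phi)$ obeys $\rho=q\bar\rho$, so that $q^{-1/2}\rho$ is
real. By the Schwarz inequality, $\Delta\Lambda\,\Delta m$ is at least the
modulus of $q^{-1/2}(\rho-\langle\Lambda\rangle\langle m\rangle)$. Keeping only
the imaginary part, we obtain
\begin{equation}
\Delta\Lambda\;\Delta m\;\geq\;\Bigl|\sin\frac\theta2\Bigr|\;
|\langle\Lambda\rangle\langle m\rangle|
\;=\;\frac{|1-q|}{2}\,|\langle\Lambda\rangle\langle m\rangle| .
\label{unc}
\end{equation}

Finally, we show that {\it the constant in} (\ref{unc}) {\it is the best
possible on the physical space} (\ref{phys}), {\it for every $q$.} Using product
states, it suffices to work in ${\cal K}$. The case $q=1$ is trivial. For $q=-1$
equality holds in the state with
$\langle\sigma_1\rangle=\langle\sigma_3\rangle=1/\sqrt2$. Complex conjugation
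reverses the sign of $\theta$ in (\ref{rep}), so let $0<\theta<\pi$. We use
Faddeev's quantum dilogarithm $\Phi_{\rm b}$ [16] in the form
$F(z)=1/\Phi_{\rm b}(z/2\pi{\rm b})$, with $2\pi{\rm b}^2=\theta$. This function
is holomorphic for $|{\rm Im}\,z|<\pi+\theta/2$ and satisfies
\begin{equation}
F(z+i\theta/2)=(1+e^z)\,F(z-i\theta/2),\qquad |{\rm Im}\,z|<\pi .
\label{dilog}
\end{equation}
Uniformly in closed substrips, $F(z)\to1$ as ${\rm Re}\,z\to-\infty$, and
$e^{iz^2/2\theta}F(z)$ tends to a constant as ${\rm Re}\,z\to+\infty$. Put
$\omega=-iq^{-1/2}$. The argument of $1-\omega$ is $\epsilon=(\pi-\theta)/4>0$,
so we can write $\omega/(1-\omega)=e^{s_0}$ with
${\rm Im}\,s_0=-(\pi+\theta)/2-\epsilon$. Define
\begin{equation}
\phi(s)={\rm const}\cdot\exp\Bigl(\frac{s\,\ln(1-\omega)}{i\theta}\Bigr)\,
F(s+s_0-i\theta/2).
\label{ext}
\end{equation}
For $0\leq{\rm Im}\,s\leq\theta$, the imaginary part of the argument of $F$ lies
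between $-\pi/2-\theta-\epsilon$ and $-\pi/2-\epsilon$, inside the strip of
holomorphy. In this range
\begin{equation}
|\phi(s)|\leq{\rm const}\times\begin{cases}
e^{\,\epsilon\,{\rm Re}\,s/\theta}, & {\rm Re}\,s\leq0,\\[2pt]
e^{-(\pi/2+\theta-{\rm Im}\,s)\,{\rm Re}\,s/\theta}, & {\rm Re}\,s\geq0 .
\end{cases}
\end{equation}
Thus $\phi$, $m\phi$ and $\Lambda\phi=\phi(\,\cdot+i\theta)$ all decay
exponentially on the real axis, and we normalize $\phi$.

The function (\ref{ext}) is a limit of elements of ${\cal K}$ in the norm
$\|\phi\|+\|m\phi\|+\|\Lambda\phi\|$. To see this, let $\gamma$ be a centred
Gaussian of unit integral. The convolution
$\gamma*\phi=\int dr\,\phi(r)\,\gamma(\,\cdot-r)$ is an integral of elements of
${\cal K}$. It converges absolutely in this norm, because the norm of
$\gamma(\,\cdot-r)$ is $O(1+e^r)$. A shift of the contour gives
$\Lambda(\gamma*\phi)=\gamma*\Lambda\phi$, and also
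$m(\gamma*\phi)=(m\gamma)*(m\phi)$. These tend to $\Lambda\phi$ and $m\phi$ in
$L^2$ as the width of $\gamma$ goes to zero. Consequently all the quantities in
(\ref{unc}) for $\phi$ are limits of their values on ${\cal K}$, and
$\langle\Lambda\rangle$, $\langle m\rangle$ and $q^{-1/2}\rho$ are real. Now
(\ref{dilog}) says that
\begin{equation}
(\Lambda-1)\,\phi=\omega\,(m-1)\,\phi .
\end{equation}
Since $\omega$ is not real, the inner product with $\phi$ gives
$\langle\Lambda\rangle=\langle m\rangle=1$. It follows that
$\Delta\Lambda=\Delta m$ and $\rho-1=\bar\omega\,(\Delta m)^2
=iq^{1/2}(\Delta m)^2$. Multiplying by $q^{-1/2}$ and taking imaginary parts, we
find $(\Delta m)^2=\sin(\theta/2)$. This is equality in (\ref{unc}), and the
proof is complete.

To summarize, the restriction $q=\pm1$ is not a consequence of gauge invariance,
Lorentz invariance or positivity. It disappears when the gauge-fixing sector
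is given the exchange relations dictated by the equations of motion, and when
$\hbar$ is accompanied by the operator that associativity demands. The scalar
and the spinning particle can then be quantized on the whole unit circle. By
(\ref{iso}), the entire deformation is carried by the two BRST invariant
observables $m$ and $\Lambda$. It nevertheless has physical content: for
$q\neq\pm1$ it excludes a sharp mass, and $|1-q|/2$ is the infimum of the
product of the relative uncertainties of $m$ and $\Lambda$. We have considered
one free massive particle only. Systems of several particles, and interactions
that are not homogeneous in the weights (\ref{wt}), remain to be studied.

\begin{thebibliography}{99}
\bibitem{1} V.G.Drinfeld, {\it Quantum Groups}, Proc.Int.Congr.Math., Berkeley,
{\bf 1} (1986) 798; M.Jimbo, Lett.Math.Phys. {\bf 10} (1985) 63;
S.L.Woronowicz, Comm.Math.Phys. {\bf 111} (1987) 613.
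\bibitem{2} I.Ya.Aref'eva and I.V.Volovich, Phys.Lett. {\bf B268} (1991) 179.
\bibitem{3} R.P.Malik, Phys.Lett. {\bf B316} (1993) 257, hep-th/0303071.
\bibitem{4} R.P.Malik, Phys.Lett. {\bf B345} (1995) 131, hep-th/9410173.
\bibitem{5} R.P.Malik, {\it Quantization of a $q$-deformed free relativistic
particle}, hep-th/9503025; Mod.Phys.Lett. {\bf A11} (1996) 2871.
\bibitem{6} R.P.Malik, A.K.Mishra and G.Rajasekaran, Int.J.Mod.Phys. {\bf A13}
(1998) 4759, hep-th/9707004.
\bibitem{7} R.P.Malik, {\it Hamiltonian and Lagrangian dynamics in a
noncommutative space}, hep-th/0302224; {\it Noncommutativity in the mechanics of
a free massless relativistic particle}, hep-th/0407167.
\bibitem{8} A.Frydryszak, {\it Lagrangian models of the particles with spin: the
first seventy years}, hep-th/9601020.
\bibitem{9} J.Rembieli\'nski, {\it Noncommutative dynamics}, hep-th/9302019;
J.Rembieli\'nski and K.A.Smoli\'nski, {\it Non-commutative quantum dynamics},
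hep-th/9304110.
\bibitem{10} J.Wess, {\it $q$-Deformed Heisenberg algebras}, math-ph/9910013;
G.Fiore, {\it Drinfel'd twist and $q$-deforming maps for Lie group covariant
Heisenberg algebras}, q-alg/9708017.
\bibitem{11} M.Scheunert, J.Math.Phys. {\bf 20} (1979) 712.
\bibitem{12} L.Brink, S.Deser, B.Zumino, P.Di Vecchia and P.Howe, Phys.Lett.
{\bf B64} (1976) 435; L.Brink, P.Di Vecchia and P.Howe, Nucl.Phys. {\bf B118}
(1977) 76.
\bibitem{13} D.Nemeschansky, C.Preitschopf and M.Weinstein, Ann.Phys. {\bf 183}
(1988) 226; M.Henneaux and C.Teitelboim, {\it Quantization of Gauge Systems},
Princeton University Press (1992).
\bibitem{14} V.Ostrovskyi and K.Schm\"udgen, {\it A resolvent approach to the
real quantum plane}, arXiv:1304.6337, and references therein; I.C.-H.Ip,
{\it Representation of the quantum plane, its quantum double and harmonic
analysis on $GL_q^+(2,R)$}, arXiv:1108.5365.
\bibitem{15} J.A.Brooke, P.Busch and D.B.Pearson, {\it Commutativity up to a
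factor of bounded operators in complex Hilbert space}, math/0007049.
\bibitem{16} L.D.Faddeev, Lett.Math.Phys. {\bf 34} (1995) 249; L.D.Faddeev,
R.M.Kashaev and A.Yu.Volkov, Comm.Math.Phys. {\bf 219} (2001) 199, Appendix.
\end{thebibliography}
\end{document}
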